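\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Drifting Cosmon as the Modulon:\\ A Consistency Relation for Non-Gaussianity from Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cosmon that changes the inflaton mass is pushed by the inflaton. We find the effect of this backreaction on modulated reheating exactly for exponential couplings, and show that it destroys the regime in which Chen and Lin obtained $f_{NL}=5$. We then construct a growing neutrino model in which the cosmon does generate most of the curvature perturbation. The model satisfies present limits on $n_s$, $r$ and baryon isocurvature. It fixes $f_{NL}$ in terms of $n_s$, $r$ and the numbers of e-folds, giving $-6\lesssim f_{NL}\lesssim-2$ for the measured tilt.
\end{abstract}
\maketitle

\underline{\emph{Introduction}}:
Every field that is light during inflation acquires nearly Gaussian fluctuations of size $H_*/2\pi$, where a star denotes horizon exit. Regions larger than the horizon then evolve independently, and the curvature perturbation $\zeta$ is the difference $\delta N$ between their numbers of e-folds up to a common final density \cite{deltaN}. We set the reduced Planck mass to one. For an inflaton $\phi$ and a second field $\sigma$, the spectrum, the tensor-to-scalar ratio and the fraction of the power due to $\sigma$ are
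\begin{equation}
{\cal P}_\zeta=\Big(\frac{H_*}{2\pi}\Big)^2(N_\phi^2+N_\sigma^2),\qquad
r=\frac{8}{N_\phi^2+N_\sigma^2},\qquad
R=\frac{N_\sigma^2}{N_\phi^2+N_\sigma^2}.
\label{spec}
\end{equation}
Subscripts $\phi$ and $\sigma$ on $N$ denote derivatives at horizon exit. If only the dependence on $\sigma$ is appreciably nonlinear, the local nonlinearity parameters are
\begin{equation}
f_{NL}=\frac56R^2\frac{N_{\sigma\sigma}}{N_\sigma^2},\qquad
g_{NL}=\frac{25}{54}R^3\frac{N_{\sigma\sigma\sigma}}{N_\sigma^3},\qquad
\tau_{NL}=\frac{36f_{NL}^2}{25R}.
\label{nl}
\end{equation}
In modulated reheating \cite{mod} the field $\sigma$, called the modulon, sets the inflaton decay width $\Gamma$. If the modulon is at rest and the inflaton mass is constant, then
\begin{equation}
\delta N=-\frac16\,\delta\ln\Gamma .
\label{standard}
\end{equation}

Chen and Lin \cite{CL} proposed that the modulon is the cosmon, the dark energy field of growing neutrino models \cite{ABW,W}. Their inflaton is the Higgs triplet of the type II seesaw \cite{CL0}, whose mass depends on the cosmon. Using Eq.~(\ref{standard}), they concluded that the cosmon can dominate $\zeta$ and give $f_{NL}=5$. Such a proposal must now meet much stronger constraints. CMB data give $n_s=0.9682\pm0.0032$ and $r<0.034$, which become $n_s=0.9728\pm0.0029$ and $r<0.035$ when DESI data are added \cite{data}. Planck finds $f_{NL}=-0.9\pm5.1$ \cite{PlanckNG} and tightly limits correlated isocurvature \cite{PlanckInf}.

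The general theory has been developed in several directions. Ichikawa et al.\ \cite{ISTY} treated mixed inflaton and modulon perturbations for a modulon at rest, and showed how the modulon lowers $r$. Fluctuating masses were studied in Refs.~\cite{DGZ2,Vernizzi}. The second of these wrote down the coupled equations and solved them with the light field at rest. The work closest to ours is that of Kobayashi, Kobayashi and Erickcek \cite{KKE}, who showed that the motion of the modulon can strongly change $f_{NL}$. Their modulon has negligible energy and rolls in its own potential, which is chosen independently of $\Gamma(\sigma)$, and their analytic results assume sudden decay. More recent work includes modulation of seesaw decays by the standard model Higgs \cite{seesawNG}, and a spectator axion that reconciles chaotic inflation with the data \cite{encore}.

In this paper we include the force that the inflaton itself exerts on the cosmon, and obtain three results. First, in the cosmon-dominated regime of Ref.~\cite{CL} this force makes the triplet tachyonic within two e-folds of the end of inflation. Second, for exponential couplings we find the exact replacement of Eq.~(\ref{standard}), without assuming slow roll, sudden decay or a negligible modulon energy. Third, and mainly, we show that the cosmon can be the modulon if the inflaton decays by mixing with the cosmon-dependent triplet. The same mixing then determines both the width and the force. As a result $f_{NL}$ is negative and is tied to $n_s$ and $r$ by Eq.~(\ref{main}).

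\underline{\emph{Construction}}:
A triplet of mass $M$, with Yukawa matrix $Y$ and trilinear coupling $\mu$ to the Higgs doublet, gives neutrino masses $m_\nu=Y\mu v^2/M^2$, where $v=174$ GeV. The mass function and cosmon potential of Refs.~\cite{W,CL} can be written as
\begin{equation}
M^2=c_\Delta M_{GUT}^2\left(1-e^{-|\epsilon|y}\right),\qquad
U=e^{-\alpha\sigma},\qquad y\equiv\sigma_t-\sigma ,
\label{mass}
\end{equation}
with $\alpha\simeq10$, $\alpha\sigma_t\simeq276$ and $|\epsilon|\simeq0.05$. The neutrino mass grows as $y\to0^+$. This stops the cosmon at late times and leaves $U(\sigma_t)$ as the dark energy. Near $\sigma_t$ the potential $U$ is negligible in the early universe. As in Ref.~\cite{CL}, we assume that the inflaton potential is quadratic, that its decay is perturbative, and that $U$ already includes quantum corrections.

Consider first any potential $V=\frac12m_\phi^2(\sigma)\phi^2$, and define $\beta=d\ln m_\phi^2/d\sigma$. Each homogeneous region obeys
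\begin{gather}
\ddot\phi+(3H+\Gamma)\dot\phi+m_\phi^2\phi=0,\qquad
\ddot\sigma+3H\dot\sigma=-\beta V,\nonumber\\
\dot\rho_r+4H\rho_r=\Gamma\dot\phi^2,\qquad
3H^2=\tfrac12\dot\phi^2+\tfrac12\dot\sigma^2+V+\rho_r .
\label{eom}
\end{gather}
These equations imply
\begin{equation}
\frac{d}{dt}(a^3\dot\sigma)=-\beta a^3V,\qquad
\frac{d}{dt}(a^3H)=a^3\Big(V+\frac{\rho_r}{3}\Big).
\end{equation}
The cosmon displacement per e-fold, $p=\dot\sigma/H$, therefore satisfies
\begin{equation}
p'=-\frac{V}{H^2}\,(p+\beta)-\Omega_r\,p ,
\label{drift}
\end{equation}
where a prime is $d/d\ln a$ and $\Omega_r=\rho_r/3H^2$. The analogous equation for a scalar coupled to a fluid is well known \cite{coupled}. Equation~(\ref{drift}) is exact through inflation, the oscillations and the decay. It shows that the cosmon is driven to $p=-\beta$ for as long as the inflaton dominates.

Let us apply this to the model of Ref.~\cite{CL}. There $m_\phi=M$, and cosmon domination was found for $1\lesssim|\beta_e|\lesssim100$, where $e$ labels the end of inflation. From Eq.~(\ref{mass}),
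\begin{equation}
-\beta=\frac{|\epsilon|}{e^{|\epsilon|y}-1}\le\frac1y ,
\end{equation}
and $|\beta|$ increases with $\sigma$. Suppose that $|\epsilon|\le0.1$ and $|\beta_e|\ge1$, so that $y_e\le1/|\beta_e|\le1$. Suppose also that radiation is still negligible and that $0\le p\le|\beta|$ at horizon exit, which covers a start from rest or in slow roll. Equation~(\ref{drift}) preserves $0\le p\le|\beta|$, so $p$ never decreases. During inflation $V/H^2=3+\dot H/H^2\ge2$, and hence
\begin{equation}
p'=p\,\frac{dp}{d\sigma}\ge2\,(|\beta|-p).
\label{ineq}
\end{equation}
The cosmon must pass through $y=2y_e$ during inflation. Otherwise $y<2$ and $|\beta|>0.45$ would hold throughout, and Eq.~(\ref{ineq}) would move it by more than $2$ in five e-folds. We can thus integrate Eq.~(\ref{ineq}) from $y=2y_e$ to $y=y_e$. Using $p\le p_e$, we get
\begin{equation}
\tfrac12p_e^2+2p_ey_e\ \ge\ 2\ln\frac{M^2(2y_e)}{M^2(y_e)}=2\ln\left(1+e^{-|\epsilon|y_e}\right)>1.28 .
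\end{equation}
Since $y_e\le1$, this gives $p_e>0.56$. The cosmon therefore crosses $\sigma_t$ within
\begin{equation}
\Delta N\le y_e/p_e<1.8/|\beta_e|
\label{nogo}
\end{equation}
e-folds of the end of inflation. Beyond $\sigma_t$ we have $M^2<0$, and the growing neutrino mechanism is lost. The prolonged oscillation era behind Eq.~(\ref{standard}) does not occur. In the other regime of Ref.~\cite{CL} the inflaton dominates $\zeta$, so that $r\gtrsim0.07$, which is now excluded.

The difficulty is that the width depends on the cosmon only through the inflaton mass. A strong modulation then implies a strong force. We separate the two by using two triplets, as leptogenesis already required in Ref.~\cite{CL}. The heavy triplet $\Delta_2$ has the mass (\ref{mass}) and the couplings $Y$ and $\mu$. The light triplet $\Delta_1$ is the inflaton and has a constant mass $m$. It is odd under a parity that forbids its direct decays and is broken softly by a mixing term. For the real neutral components $\phi$ of $\Delta_1$ and $\chi$ of $\Delta_2$,
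\begin{equation}
V=\tfrac12m^2\phi^2+m_{12}^2\,\phi\chi+\tfrac12M^2(\sigma)\chi^2 .
\end{equation}
We will need only $y\ll1$, where $M^2=\Lambda^2y$ with $\Lambda^2=c_\Delta|\epsilon|M_{GUT}^2$. Our results thus hold for any mass function with a simple zero that is linear over this range.

For $M\gg H_*$ the heavy field follows $\chi=-\theta\phi$, with $\theta=m_{12}^2/M^2$. The inflaton acquires the couplings $-\theta Y$ and $-\theta\mu$, and its mass is lowered:\footnote{The corrections are of relative order $H_*^2/M^2$ and, in the cosmon kinetic term, $\theta^2\phi^2/y^2$. In the example below they are $2\times10^{-3}$ and less than $10^{-4}$.}
\begin{equation}
m_\phi^2=m^2\Big(1-\frac{\kappa}{y}\Big),\qquad
\kappa=\frac{m_{12}^4}{m^2\Lambda^2}>0,\qquad
\Gamma\simeq\frac{\theta^2m}{8\pi}\Big({\rm tr}\,YY^\dagger+\frac{|\mu|^2}{m^2}\Big)\propto\frac{1}{y^2}.
\label{model}
\end{equation}
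Both decay channels scale as the square of the growing neutrino mass. For $\kappa\ll y$ the width is strongly modulated while the inflaton mass hardly changes.

For a triplet inflaton, the assumptions taken over from Ref.~\cite{CL} are strong, because they neglect gauge loops and the production of gauge bosons. The same dependence on $y$ also arises for a gauge singlet, the sneutrino inflaton \cite{sneutrino}. Take the superpotential
\begin{equation}
W=\tfrac12mS_1^2+m_{12}S_1S_2+\tfrac12\Lambda y\,S_2^2+YS_2LH_u ,
\end{equation}
with right-handed neutrino superfields $S_i$ and positive mass parameters. Eliminating $S_2=-m_{12}S_1/\Lambda y$ gives $m_\nu\propto1/y$, $\Gamma\propto1/y^2$ and $m_\phi^2\simeq m^2(1-\kappa/y)$, now with $\kappa=2m_{12}^2/m\Lambda$. Our formulas for $n_s$, $r$ and the non-Gaussianity use only these properties.

\underline{\emph{Primordial density perturbations}}:
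We first find how the drift changes Eq.~(\ref{standard}) in a case that can be solved exactly. Let
\begin{equation}
m_\phi\propto e^{b\sigma},\qquad\Gamma\propto e^{g\sigma},\qquad b^2<\tfrac12,\qquad D\equiv\tfrac32+b^2-2bg>0 ,
\end{equation}
and take the usual limit $\Gamma_e/H_e\to0$. At late times $\rho=E/a^4$ with constant $E$. With $a_*=1$ in every region, $\zeta=\frac14\delta\ln E$.

Before the decay matters, Eqs.~(\ref{eom}) are invariant under $\sigma\to\sigma+s$, $t\to e^{-bs}t$. A region with $\delta\sigma_*=s$ therefore has the same $\phi$ and $p$ as the unperturbed one at equal $a$. Its Hubble rate is multiplied by $e^{bs}$, and $\gamma\equiv\Gamma/H$ is multiplied by $e^{(g-b)s}$.

Once the oscillations are fast, we can average over them, so that $V=\rho_\phi/2$. This gives the autonomous system
\begin{equation}
p'=-\tfrac32\Omega_\phi(p+2b)-\Omega_rp,\qquad
\Omega_r'=(2\epsilon_H-4)\Omega_r+\gamma\Omega_\phi,\qquad
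\gamma'=(\epsilon_H+gp)\gamma ,
\label{auto}
\end{equation}
where $\Omega_\phi=1-p^2/6-\Omega_r$ and $\epsilon_H=-\dot H/H^2=\frac32+\frac14p^2+\frac12\Omega_r$. The oscillation era is the fixed point $(p,\Omega_r,\gamma)=(-2b,0,0)$, familiar from coupled quintessence \cite{coupled}. At this point
\begin{equation}
\gamma\propto a^D,\qquad a^4H^2\propto a^{1-2b^2}.
\label{scal}
\end{equation}
The Jacobian is triangular, with eigenvalues $b^2-\frac32$, $2b^2-1$ and $D$. Only the last is positive. In the limit $\Gamma_e/H_e\to0$, all regions therefore leave the fixed point along the same orbit, and differ only by a shift of $\ln a$.

The decay completes on this orbit. The first of Eqs.~(\ref{auto}) keeps $p$ between $-2b$ and $0$, where $\epsilon_H+gp\ge\frac32+\frac14p^2+gp\ge\min(D,1)$. Thus $\gamma$ grows at least as a power of $a$. It follows that $\rho_\phi$ falls faster than any power, that $\dot\sigma^2\propto a^{-6}$ at late times, and that $a^4\rho_r$ converges.

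Because the orbit is common to all regions, $E$ equals a constant $C(b,g)$ times the value of $a^4H^2$ obtained by extrapolating Eq.~(\ref{scal}) to $\gamma=1$. In the perturbed region this point is displaced by $\delta\ln a=-(g-b)s/D$. Hence $\delta\ln E=2bs-(1-2b^2)(g-b)s/D$, and the cosmon contribution to $\zeta$ is
\begin{equation}
\zeta_\sigma=\frac{4b-(1+2b^2)\,g}{6+4b^2-8bg}\;\delta\sigma_* .
\label{exact}
\end{equation}
This holds to all orders in $\delta\sigma_*$.

For $b=0$ we recover Eq.~(\ref{standard}). For $b\to0$ at fixed $bg$, that result is divided by $1-4bg/3$. This is the factor $1-X$ of Ref.~\cite{KKE}, obtained here without assuming sudden decay. For small $b$ and $g$ we get $\zeta_\sigma=\frac23\delta\ln m_\phi-\frac16\delta\ln\Gamma$. Half of the first term is the effect of the mass at fixed particle number \cite{DGZ2}. The other half arises because the number of inflatons is itself proportional to $m_\phi$. For a Yukawa decay, $g=b$, Eq.~(\ref{exact}) gives exactly $\zeta_\sigma=\frac12\delta\ln m_\phi$. Equation~(\ref{standard}), as used in Ref.~\cite{CL}, would give one third of this with the opposite sign.

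We now return to the model (\ref{model}), with $\kappa\ll y$. Here $-\beta=\kappa/y^2$. We define $\xi=\kappa/y^3$, which will be the fractional decrease of $y$ per e-fold. Let $d$ label the time at which $\Gamma=H$, and let $N_t$ be the number of e-folds from horizon exit to that time. We expand in $\xi_d\ll1$, but keep all orders in the accumulated drift $\xi_dN_t$.

Writing $p=(1-w)\kappa/y^2$, Eq.~(\ref{drift}) becomes
\begin{equation}
(y^3)'=-3\kappa(1-w),\qquad
w'=-\frac{V}{H^2}\,w+2\xi(1-w)^2+\Omega_r(1-w).
\end{equation}
The damping rate $V/H^2$ is at least $2$ during inflation and averages to $3/2$ afterwards, so $w={\cal O}(\xi)+{\cal O}(\Omega_r)$. Now $\int\xi\,d\ln a\simeq\ln(y_*/y_d)$, and $\Omega_r\sim\Gamma/H$ is appreciable only in the last e-fold. Thus $\int w\,d\ln a$ is of order one, and
\begin{equation}
y_d^3=\left(y_*^3-3\kappa N_t\right)\left[1+{\cal O}(\xi_d)\right].
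\label{yd}
\end{equation}
The same drift law holds during inflation and during the oscillations.

Around the time of decay the local slopes are $b=-\kappa/2y_d^2$ and $g=2/y_d$. In Eq.~(\ref{exact}) the mass term then has relative size $\kappa/y_d$, which is negligible, and $bg=-\xi_d$. The width changes by only a fraction $2\xi_d$ per e-fold, so we may use the result for a constant width, evaluated at $y_d$:
\begin{equation}
N=\frac{\phi_*^2}{4}+\frac13\ln y_d+{\rm const}+{\cal O}(\xi_d).
\end{equation}
The first term is the slow-roll number of e-folds, which we call $N_*$. The total $N_t\simeq N_*+\frac23\ln(H_e/\Gamma_d)$ also fluctuates, by $\delta N_*+\frac43\delta\ln y_d$. By Eq.~(\ref{yd}) this enters $\ln y_d$ with the coefficient $-\xi_d$, so it is another correction of relative order $\xi_d$. To leading order we obtain
\begin{equation}
\zeta_\sigma=\frac19\ln\frac{(1+x)^3-q}{1-q},\qquad
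x=-\frac{\delta\sigma_*}{y_*},\qquad
q=\frac{3\kappa N_t}{y_*^3}=1-\frac{y_d^3}{y_*^3}.
\label{zeta}
\end{equation}
The parameter $q$ lies between $0$ and $1$, and $\xi_d=q/[3N_t(1-q)]$.

Equation~(\ref{zeta}) gives $|N_\sigma|=y_*^2/3y_d^3$, while $N_\phi^2=N_*$. From Eq.~(\ref{spec}),
\begin{equation}
R=1-\frac{rN_*}{8},\qquad y_*=\frac{1}{3(1-q)}\sqrt{\frac{r}{8R}} .
\label{R}
\end{equation}
For $N_*=53$, the limit $r<0.035$ requires $R>0.76$. The dark energy field must supply more than three quarters of the primordial power.

To find the tilt we vary the time of horizon exit along a fixed trajectory, so that $y_d$ is held fixed. Both $H_*^2$ and $N_\phi^2$ are proportional to $N_*$. Also $N_\sigma^2\propto y_*^4$, and $d\ln y_*/d\ln k=-q/3N_t$. Therefore
\begin{equation}
1-n_s=\frac1{N_*}+\frac{1-R}{N_*}+\frac{4Rq}{3N_t}
=\frac1{N_*}+\frac r8+\frac{4Rq}{3N_t}.
\label{ns}
\end{equation}
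A modulon at rest has $q=0$ \cite{ISTY}. For $N_*=53$ it gives $n_s>0.976$, above both measured central values. The drift supplies the missing red tilt. Its sign is not a choice, because mixing always lowers the lighter eigenvalue of the triplet mass matrix.

\underline{\emph{Non-Gaussianity}}:
The first three derivatives of Eq.~(\ref{zeta}) with respect to $x$, at $x=0$, are
\begin{equation}
\frac{1}{3(1-q)},\qquad-\frac{1+2q}{3(1-q)^2},\qquad\frac{2(1+7q+q^2)}{3(1-q)^3}.
\end{equation}
Equation~(\ref{nl}) then gives
\begin{equation}
f_{NL}=-\frac52R^2(1+2q),\qquad
g_{NL}=\frac{25}{3}R^3(1+7q+q^2),\qquad
\tau_{NL}=9R^3(1+2q)^2 .
\label{fnl}
\end{equation}
The terms involving $N_{\phi\phi}$ and $N_{\phi\sigma}$, and the non-Gaussianity of the fields at horizon exit, are suppressed by $1/N_*$ or $\xi_d$. As a check, inserting $\Gamma\propto y^{-2}$ and Eq.~(\ref{yd}) in the general sudden-decay expression, Eq.~(2.10) of Ref.~\cite{KKE}, reproduces this $f_{NL}$ for $R=1$.

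Eliminating $q$ between Eqs.~(\ref{ns}) and (\ref{fnl}), we arrive at our main result:
\begin{equation}
\boxed{\;f_{NL}=-\frac52R^2-\frac{15}{4}RN_t\Big(1-n_s-\frac1{N_*}-\frac r8\Big),\qquad R=1-\frac{rN_*}{8}\;}
\label{main}
\end{equation}
The couplings and the initial value of the cosmon enter only through $N_*$ and $N_t$, which depend on them logarithmically. Since $q\ge0$, the tensor limit alone implies $f_{NL}<-1.4$ for $N_*=53$. The signal therefore cannot be tuned away. Since $q<1$, we also have $f_{NL}>-7.5$ wherever the expansion applies.

Table~\ref{tab} gives the predictions. All of them lie within one standard deviation of the Planck measurement. They are three to eight times the error $\sigma(f_{NL})\simeq0.7$ forecast for the SPHEREx bispectrum \cite{spherex}.

\begin{table}[h]
\begin{tabular}{c|ccc|ccc}
\hline\hline
 &\multicolumn{3}{c|}{$n_s=0.9728$}&\multicolumn{3}{c}{$n_s=0.9682$}\\
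$r$&$q$&$f_{NL}$&$g_{NL}$&$q$&$f_{NL}$&$g_{NL}$\\ \hline
0.03&0.30&$-2.6$&14&0.60&$-3.5$&24\\
0.01&0.40&$-3.9$&27&0.66&$-5.0$&41\\
0.001&0.43&$-4.6$&35&0.68&$-5.8$&51\\ \hline\hline
\end{tabular}
\caption{Values of Eqs.~(\ref{ns}) and (\ref{fnl}) for $N_*=53$ and $N_t=70$. All entries have $\xi_d\lesssim0.01$. An error of $0.003$ in $n_s$ changes $f_{NL}$ by at most $0.8$.}
\label{tab}
\end{table}

The sign does not depend on the zero of $M^2$ being simple. If $M^2\propto y^\ell$ with $\ell>0$, then $\Gamma\propto y^{-2\ell}$ and $y^{\ell+2}$ decreases linearly with $\ln a$. With $q=1-(y_d/y_*)^{\ell+2}$, Eq.~(\ref{zeta}) becomes
\begin{equation}
\zeta_\sigma=\frac{\ell}{3(\ell+2)}\ln\frac{(1+x)^{\ell+2}-q}{1-q},
\end{equation}
and the last term of Eq.~(\ref{ns}) becomes $2R(\ell+1)q/[(\ell+2)N_t]$. Hence
\begin{equation}
f_{NL}=-\frac{5R^2}{2\ell}\left[1+(\ell+1)q\right]
=-\frac{5R^2}{2\ell}-\frac{5(\ell+2)}{4\ell}RN_t\Big(1-n_s-\frac1{N_*}-\frac r8\Big).
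\end{equation}
Measurements of $n_s$, $r$ and $f_{NL}$ would thus determine the order of the pole in the neutrino mass that stops the cosmon today.

It remains to show that the required values follow from reasonable parameters. Take $\ell=1$, $r=0.01$, $n_s=0.9728$ and ${\cal P}_\zeta=2.1\times10^{-9}$. Equations~(\ref{spec}), (\ref{zeta}) and (\ref{R}), with $H_*^2=\frac23m^2N_*$, give
\begin{equation}
H_*=2.5\times10^{13}~{\rm GeV},\quad m=4.2\times10^{12}~{\rm GeV},\quad
y_*=0.020,\quad y_d=0.017,\quad\kappa=1.6\times10^{-8}.
\end{equation}
The expansion parameters are $\xi_d=3\times10^{-3}$ and $\kappa/y_d\simeq10^{-6}$. For $M_{GUT}=2\times10^{16}$ GeV and $c_\Delta|\epsilon|=0.04$ we have $\Lambda=4\times10^{15}$ GeV. Then $M_d=5\times10^{14}$ GeV is well above $H_*$, the mixing mass $m_{12}=1.4\times10^{12}$ GeV is comparable to $m$, and $\theta_d=8\times10^{-6}$.

Choosing ${\rm tr}\,YY^\dagger=1$ and $\mu=5\times10^{12}$ GeV gives $\Gamma_d\simeq24$ GeV and a reheating temperature $T_R\simeq4\times10^9$ GeV. With $H_e\simeq m/2$, the oscillations last $N_t-N_*\simeq17$ e-folds. The standard matching relation \cite{PlanckInf} at $k=0.05~{\rm Mpc}^{-1}$,
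\begin{equation}
N_*\simeq61.2+\frac14\ln\frac{V_*^2}{\rho_e}-\frac14(N_t-N_*),
\end{equation}
returns $N_*\simeq53$ and $N_t\simeq70$, as we assumed.

After the decay the force from the inflaton is absent and $p\propto1/a$. The cosmon comes to rest at $y\simeq y_d>0$, on the correct side of $\sigma_t$.\footnote{The plasma exerts a small force through the correction of order $\mu^2/M^2$ to the Higgs quartic coupling. The fractional drift per e-fold is of order $\mu^2T^4/(24M^2H^2y^2)\simeq10^{-3}$ in this example. It acts only once radiation is important, and is smaller than the terms of order $\xi_d$ already dropped.} It moves again only at late times, under the force from $U$, and there is no tracking era. Its potential energy exceeds $U(\sigma_t)$ by at most a factor $e^{\alpha y_d}\simeq1.2$. Today the minimum of $U+\rho_\nu$ lies at $y_0=\Omega_\nu/(\alpha\Omega_{DE})\simeq2\times10^{-4}$. The same couplings give $m_\nu\simeq0.05$ eV there, in agreement with the value $\Omega_\nu\simeq0.0014$ used to find $y_0$.

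\underline{\emph{Isocurvature and leptogenesis}}:
If the baryon asymmetry comes from inflaton decay with $CP$ asymmetry $\epsilon_{CP}$, then
\begin{equation}
\Big|\frac{n_B}{s}\Big|\simeq\frac{28}{79}\,\frac{3T_R}{4m}\,|\epsilon_{CP}|\propto|\epsilon_{CP}|\,\Gamma^{1/2}.
\label{nB}
\end{equation}
For constant $\epsilon_{CP}$ this gives $S_B\equiv\delta\ln(n_B/s)=-3\zeta_\sigma$, a known feature of modulated reheating \cite{Mazumdar}. Such a mode is correlated with $\zeta$, as is the one found in Ref.~\cite{CL}. Planck limits fully correlated dark matter isocurvature to about $10^{-3}$ of the power \cite{PlanckInf}. Rescaling the amplitude by $\Omega_c/\Omega_b$ gives $|S_B/\zeta|\lesssim0.2$. We now show that our model admits leptogenesis in which the two factors in Eq.~(\ref{nB}) compensate each other.

We add a third triplet $\Delta_3$ with constant mass $M_3\gg m$. We extend the parity so that $\Delta_1$, $\Delta_3$ and the leptons of electron flavor are odd. The inflaton may then have a small direct Yukawa matrix $\tilde Y$, and $\Delta_3$ has a Yukawa matrix $Y_3$. Both contain only $e\mu$ and $e\tau$ entries, while $Y$ contains neither. Thus
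\begin{equation}
{\rm tr}\,\tilde YY^\dagger={\rm tr}\,YY_3^\dagger=0 .
\label{orth}
\end{equation}
The parity is broken softly by $m_{12}^2$ and by the trilinear coupling $\mu_3$ of $\Delta_3$. We take other soft terms to be negligible.

The inflaton couplings are now $Y_1=\tilde Y-\theta Y$ and $\mu_1=-\theta\mu$, with $\theta$ real. Those of $\Delta_2$ are $Y_2=Y$ and $\mu_2=\mu$. The standard self-energy asymmetry \cite{MaSarkar} is
\begin{equation}
\epsilon_{CP}\simeq\frac{m}{8\pi^2\Gamma}\sum_{j=2,3}\frac{{\rm Im}\,[\mu_1\mu_j^*\,{\rm tr}\,Y_1Y_j^\dagger]}{m^2-M_j^2}
\simeq\frac{\theta\,m}{8\pi^2\Gamma M_3^2}\,{\rm Im}\,[\mu\mu_3^*\,{\rm tr}\,\tilde YY_3^\dagger].
\label{cp}
\end{equation}
By Eq.~(\ref{orth}), the bracket is real for $j=2$ and linear in $\theta$ for $j=3$. Therefore $n_B/s\propto\theta/\Gamma^{1/2}$, which is constant when $\Gamma\propto\theta^2$.

Equation~(\ref{orth}) also removes the interference between the direct and the mixing-induced decays. The direct channel only adds a constant to $\Gamma$, and we denote its branching ratio by $\tilde B$. Then $\delta\ln\Gamma=2(1-\tilde B)\,\delta\ln\theta$, so $S_B=\tilde B\,\delta\ln\theta$ and $\zeta_\sigma=-\frac13(1-\tilde B)\,\delta\ln\theta$. Allowing for the drift during the decay, we find
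\begin{equation}
\frac{S_B}{\zeta_\sigma}=-\frac{3\tilde B}{1-\tilde B}+{\cal O}(\xi_d).
\end{equation}
For $\tilde B=10^{-3}$ this is well below the limit, and the earlier predictions change only at relative order $\tilde B$.

Such a small branching ratio still gives enough baryons. Let $B_H$ be the branching ratio into Higgs doublets, and let $m_3=|\mu_3|({\rm tr}\,Y_3Y_3^\dagger)^{1/2}v^2/M_3^2$ be the contribution of $\Delta_3$ to the neutrino masses. Equation~(\ref{cp}) can be written as
\begin{equation}
|\epsilon_{CP}|\simeq\frac{m\,m_3}{\pi v^2}\sqrt{\tilde BB_H}\;\delta_{CP},
\end{equation}
where $\delta_{CP}\le1$ contains the phase and the flavor overlap. Our example has $B_H\simeq0.6$. For $m_3=0.01$ eV it gives $n_B/s\sim3\times10^{-9}\delta_{CP}$, up to factors of order one. The observed value $9\times10^{-11}$ is reached for $\delta_{CP}$ of a few percent. Inverse decays do not erase the asymmetry, since $T_R\ll m$.

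Dark matter that freezes out of the thermal bath is adiabatic. The frozen cosmon itself carries $\delta U/U=3\alpha y_d\zeta_\sigma$, which is about $0.5\,\zeta_\sigma$ in our example and decreases as $\sqrt r$. Its energy is negligible at recombination, so this mode can act only at late times. We have not computed that effect.

\underline{\emph{Conclusion}}:
We have studied modulated reheating by the cosmon, including the force that the inflaton exerts on it. If the cosmon controls the inflaton mass directly, as in Ref.~\cite{CL}, Eq.~(\ref{nogo}) removes the regime that gave $f_{NL}=5$. For exponential couplings, Eq.~(\ref{exact}) gives the curvature perturbation with the full backreaction. If the inflaton decays by mixing with the cosmon-dependent triplet, the cosmon can generate most of $\zeta$ and survive to become the dark energy. Quadratic inflation then agrees with the measured $n_s$ and the limit on $r$, and leptogenesis is possible with negligible isocurvature.

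The model rests on the assumptions stated after Eq.~(\ref{mass}), and we have not reexamined the clustering of growing neutrinos at late times. Like Ref.~\cite{CL}, it needs the cosmon to be near $\sigma_t$ at the end of inflation, here within a few hundredths of the Planck mass. We do not explain this initial condition. Given these assumptions, the drift that reddens the spectrum also fixes the non-Gaussianity through Eq.~(\ref{main}). A measurement establishing $f_{NL}>-1$ would rule out the model with a simple zero of $M^2$.

\begin{thebibliography}{99}

\bibitem{deltaN}
M.~Sasaki and E.~D.~Stewart, Prog.\ Theor.\ Phys.\ {\bf 95}, 71 (1996);
D.~H.~Lyth, K.~A.~Malik and M.~Sasaki, JCAP {\bf 0505}, 004 (2005);
D.~H.~Lyth and Y.~Rodriguez, Phys.\ Rev.\ Lett.\ {\bf 95}, 121302 (2005);
C.~T.~Byrnes, M.~Sasaki and D.~Wands, Phys.\ Rev.\ D {\bf 74}, 123519 (2006).

\bibitem{mod}
G.~Dvali, A.~Gruzinov and M.~Zaldarriaga, Phys.\ Rev.\ D {\bf 69}, 023505 (2004);
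L.~Kofman, arXiv:astro-ph/0303614;
M.~Zaldarriaga, Phys.\ Rev.\ D {\bf 69}, 043508 (2004).

\bibitem{CL}
C.-S.~Chen and C.-M.~Lin, ``Cosmon as the Modulon: Non-Gaussianity from Dark Energy,'' arXiv:1104.0982.

\bibitem{ABW}
L.~Amendola, M.~Baldi and C.~Wetterich, Phys.\ Rev.\ D {\bf 78}, 023015 (2008) [arXiv:0706.3064].

\bibitem{W}
C.~Wetterich, Phys.\ Lett.\ B {\bf 655}, 201 (2007) [arXiv:0706.4427].

\bibitem{CL0}
C.-S.~Chen and C.-M.~Lin, Phys.\ Lett.\ B {\bf 695}, 9 (2011) [arXiv:1009.5727].

\bibitem{data}
L.~Balkenhol {\it et al.}, arXiv:2512.10613.

\bibitem{PlanckNG}
Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A9 (2020) [arXiv:1905.05697].

\bibitem{PlanckInf}
Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A10 (2020) [arXiv:1807.06211].

\bibitem{ISTY}
K.~Ichikawa, T.~Suyama, T.~Takahashi and M.~Yamaguchi, Phys.\ Rev.\ D {\bf 78}, 063545 (2008) [arXiv:0807.3988].

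\bibitem{DGZ2}
G.~Dvali, A.~Gruzinov and M.~Zaldarriaga, Phys.\ Rev.\ D {\bf 69}, 083505 (2004).

\bibitem{Vernizzi}
F.~Vernizzi, Phys.\ Rev.\ D {\bf 69}, 083526 (2004) [arXiv:astro-ph/0311167].

\bibitem{KKE}
N.~Kobayashi, T.~Kobayashi and A.~L.~Erickcek, ``Rolling in the Modulated Reheating Scenario,'' arXiv:1308.4154.

\bibitem{seesawNG}
``Cosmological Non-Gaussianity from Neutrino Seesaw Mechanism,'' arXiv:2412.16033;
``Curvature Perturbations from Higgs Modulated Reheating,'' arXiv:2511.18340.

\bibitem{encore}
D.~S.~Gorgulho, M.~Putti, R.~Gonzalez Quaglia, E.~Dimastrogiovanni, M.~Fasiello and D.~Roest, arXiv:2606.12549.

\bibitem{coupled}
T.~Damour and K.~Nordtvedt, Phys.\ Rev.\ Lett.\ {\bf 70}, 2217 (1993);
L.~Amendola, Phys.\ Rev.\ D {\bf 62}, 043511 (2000).

\bibitem{sneutrino}
H.~Murayama, H.~Suzuki, T.~Yanagida and J.~Yokoyama, Phys.\ Rev.\ Lett.\ {\bf 70}, 1912 (1993).

\bibitem{spherex}
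C.~Heinrich, O.~Dor\'e and E.~Krause, arXiv:2311.13082.

\bibitem{Mazumdar}
A.~Mazumdar, arXiv:hep-ph/0306026; arXiv:hep-ph/0308020.

\bibitem{MaSarkar}
E.~Ma and U.~Sarkar, Phys.\ Rev.\ Lett.\ {\bf 80}, 5716 (1998).

\end{thebibliography}
\end{document}
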